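\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}{Corollary}[section]
\numberwithin{equation}{section}
\def\eps{\epsilon}
\def\P{{\mathcal P}}
\def\Porth{{\mathcal P}^{\bot}}
\def\rr{\mathbb{R}}
\def\rn{\mathbb{R}^n}
\def\rnp{\mathbb{R}^n_+}
\def\HH{{\mathcal H}}
\def\MM{{\mathcal M}}
\def\DD{{\mathcal D}}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1:}}

\begin{document}

\title[The exact curvature condition]{The exact curvature condition for Hardy--Sobolev extremals with a large set of boundary singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the best constant in the Hardy--Sobolev inequality with weight ${\rm dist}(x,\Porth)^{-s}$, $0<s<2$, on a bounded $C^2$ domain of $\rn$ that touches the linear subspace $\Porth$ only at its boundary. We determine all the second fundamental forms at a contact point that force the constant to be achieved. They are those with $H_{\P}+\kappa H_{\Porth}<0$, where $H_{\P}$ and $H_{\Porth}$ are the traces across and along $\Porth$, and $\kappa$ depends only on $n$, $\dim\P$ and $s$. When $\Porth\neq\{0\}$ we prove that $\kappa>1$, so that negative mean curvature is not sufficient, in contrast with the case of a point singularity. We also show that $\kappa\to1$ as $s\to0$ and $\kappa\to\infty$ as $s\to2$.
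\end{abstract}
\maketitle

\section{Introduction}
Fix $n\geq3$, $s\in(0,2)$ and a linear subspace $\P\subset\rn$ of dimension $k$, where $2\leq k\leq n$. We write $\pi$ for the orthogonal projection onto $\P$ and $p=2^\star(s)=\frac{2(n-s)}{n-2}$. For an open set $\Omega\subset\rn$, let $\DD(\Omega)$ be the completion of $C_c^\infty(\Omega)$ for the norm $\Vert\nabla u\Vert_2$. Its elements are extended by zero. We set
\begin{equation}\label{def:mu}
\mu(\Omega)=\inf_{u\in\DD(\Omega)\setminus\{0\}}\frac{\int|\nabla u|^2\,dx}{\Vert u\Vert^2},
\qquad \Vert u\Vert=\left(\int\frac{|u|^p}{|\pi(x)|^s}\,dx\right)^{1/p}.
\end{equation}
The inequality of Maz'ya \cite{maz}, see also Badiale--Tarantello \cite{bt}, states that $\mu(\rn)>0$. On a bounded domain, the infimum is not achieved if $\Porth$ meets $\Omega$, and it is achieved if $\Porth$ misses $\overline\Omega$, see \cite{gr3}. This article deals with the remaining case. We call $\Omega$ \emph{admissible} if it is a bounded connected open set of class $C^2$ with
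$$\Omega\cap\Porth=\emptyset\quad\hbox{and}\quad\Gamma:=\partial\Omega\cap\Porth\neq\emptyset.$$

At a contact point $x_0\in\Gamma$, the space $\Porth$ is tangent to $\partial\Omega$. We may therefore choose orthonormal coordinates centered at $x_0$,
$$x=(t,x')=(t,y,z)\in\rr\times\rr^{k-1}\times\rr^{n-k},\qquad \pi(x)=(t,y,0),$$
such that, near $0$,
\begin{equation}\label{chart}
\Omega=\{t>\varphi(x')\},\qquad\varphi(0)=0,\quad\nabla\varphi(0)=0,\quad\varphi(0,z)\geq0.
\end{equation}
The second fundamental form is $II_{x_0}=D^2\varphi(0)$. It is positive for a ball, and it is always nonnegative on $\Porth$. The mean curvature splits as $H=H_\P+H_{\Porth}$, where $H_\P$ and $H_{\Porth}\geq0$ are the traces of $II_{x_0}$ in the variables $y$ and $z$. The model domain is $\rnp=\{t>0\}$, and we put $\mu_+=\mu(\rnp)$.

\medskip\noindent The case $k=n$ of a point singularity was first studied by Ghoussoub--Kang \cite{gk}. Ghoussoub--Robert \cite{gr1,gr2} proved that $H<0$ is then sufficient for $\mu(\Omega)$ to be achieved. See also Demyanov--Nazarov \cite{dn} and Chern--Lin \cite{cl}.

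\medskip\noindent For $k<n$, Ghoussoub--Robert \cite{gr3} obtained extremals under conditions at every point of $\Gamma$. Each of their conditions implies
\begin{equation}\label{old}
H_{\Porth}=0\quad\hbox{and}\quad H_\P<0.
\end{equation}
Nazarov \cite[Theorem 3.1]{naz} proved that \eqref{old} at a single point is enough. He also treated some rougher and some flatter boundaries, which we do not consider. As far as we know, \eqref{old} is the best available condition on the second fundamental form. It excludes every nondegenerate contact between $\Porth$ and $\partial\Omega$. Both papers point to the same obstacle, namely a lack of information on the extremals for $\mu_+$, the ``bubbles'', whose behavior in $y$ has to be compared with their behavior in $z$. Our first result makes this comparison.

\begin{prop}\label{prop:kappa}
Assume $k\leq n-1$. After a translation along $\Porth$, each positive extremal $v$ for $\mu_+$ is radial in $y$ and radial in $z$. Among these extremals, the minimum
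\begin{equation}\label{def:kappa}
\kappa=\kappa(n,k,s):=\min_v\ \frac{\int_{\partial\rnp}z_1^2\,|\nabla v|^2\,dx'}{\int_{\partial\rnp}y_1^2\,|\nabla v|^2\,dx'}
\end{equation}
exists and is finite. Moreover,
$$\kappa>1,\qquad\lim_{s\to0}\kappa=1,\qquad\lim_{s\to2}\kappa=+\infty.$$
\end{prop}

When $k=n$ we set $\kappa=1$. For a symmetric bilinear form $q$ on $\rr^{n-1}$ and for $x_0\in\Gamma$, we define
$$\HH(q)={\rm tr}_y\,q+\kappa\,{\rm tr}_z\,q,\qquad \HH(x_0)=\HH(II_{x_0})=H_\P+\kappa H_{\Porth}.$$

\begin{thm}\label{th:main}
Let $n\geq3$, $2\leq k\leq n$ and $s\in(0,2)$, and let $\Omega$ be admissible.
\begin{trivlist}
\item {\rm (A)} If $\HH(x_0)<0$ for one point $x_0\in\Gamma$, then $\mu(\Omega)<\mu_+$ and $\mu(\Omega)$ is achieved. Minimizing sequences with $\Vert u\Vert=1$ are precompact in $\DD(\Omega)$.
\item {\rm (B)} If $\HH(x_0)>0$, then for all small $\delta>0$ we have $\mu(\Omega\cap B_\delta(x_0))=\mu_+$, and this infimum is not achieved. If $\HH>0$ on all of $\Gamma$, the set of extremals for $\mu(\Omega)$ with $\Vert u\Vert=1$ is compact, possibly empty.
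\item {\rm (C)} Let $q$ be nonnegative on $\Porth$, with $\HH(q)\geq0$. Then there is an admissible domain without extremals such that $\Gamma=\{0\}$ and $II_0=q$. It is $C^\infty$ if $\HH(q)>0$, and $C^\infty$ away from $0$ if $\HH(q)=0$.
\end{trivlist}
Consequently, a second fundamental form $q$ at a contact point guarantees an extremal in every admissible domain if and only if $\HH(q)<0$.
\end{thm}

For $k=n$, part (A) is the known result, and (B) and (C) show that the condition $H<0$ is optimal. For $k<n$, the mean curvature is not the right quantity.

\begin{coro}\label{coro:H}
Assume $k\leq n-1$.
\begin{trivlist}
\item {\rm (i)} For every $s\in(0,2)$, there is a smooth admissible domain without extremals that has exactly one contact point and negative mean curvature there.
\item {\rm (ii)} If $\Omega$ is admissible and $H<0$ at one contact point, then $\mu(\Omega)$ is achieved for all sufficiently small $s$.
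\item {\rm (iii)} A second fundamental form guarantees extremals for all $s\in(0,2)$ if and only if it satisfies \eqref{old}.
\end{trivlist}
\end{coro}

This follows at once from Theorem \ref{th:main} and Proposition \ref{prop:kappa}. For (i), take $H_{\Porth}=1$ and $-\kappa<H_\P<-1$. The proof of (A) also gives the following extension of the existence result of \cite{gr3}. Throughout, $\Delta=\sum_i\partial_{ii}$.

\begin{coro}\label{coro:eq}
Let $\Omega$ be admissible, with $\HH(x_0)<0$ for some $x_0\in\Gamma$. If $a\in L^\infty(\Omega)$ and $-\Delta+a$ is coercive, then the equation $-\Delta u+au=|\pi(x)|^{-s}u^{p-1}$ has a positive weak solution $u\in\DD(\Omega)$.
\end{coro}

We have no closed formula for $\kappa$, and we neither prove nor use uniqueness of the bubble. We also do not decide when the domain in (C) can be taken $C^\infty$ at the origin if $\HH(q)=0$.

Several of our tools come from earlier work. The test functions are the bent bubbles of \cite{dn,naz}, and the integral of $II_{x_0}(x',x')|\nabla v|^2$ already appears in the Pohozaev analysis of \cite{gr3}. The existence of bubbles and their radial symmetry in $y$ and in $z$ are in \cite{gr3,naz}. We reprove them in the stronger form that we need. The use of hyperbolic symmetry follows Castorina--Fabbri--Mancini--Sandeep \cite{cfms}, who work on $\rn$. For symmetry proofs by polarization, see \cite{bww}. Weighted energy estimates based on the angular Poincar\'e inequality are used for a different equation in \cite{tl}. For existence and nonexistence results with a weight singular on the whole boundary, see \cite{sw}.

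Section \ref{sec:sym} is devoted to the symmetry of bubbles and to the inequality $\kappa>1$. Part (A) is proved in Section \ref{sec:test}. Section \ref{sec:blow} contains the blow-up analysis, from which (B) and (C) are deduced in Section \ref{sec:BC}. The limits of $\kappa$ are computed in Section \ref{sec:lim}. The pointwise estimates on bubbles are collected in the Appendix.

\section{Symmetry of bubbles and the constant $\kappa$}\label{sec:sym}
We write $r=|\pi(x)|$, $\DD=\DD(\rnp)$ and
$$J(u)=\int|\nabla u|^2\,dx-\mu_+\Vert u\Vert^2,$$
so that $J\geq0$ on $\DD$. The Dirichlet integral and the norm $\Vert\cdot\Vert$ are invariant under rotations of $\P$ and under the \emph{rescalings}
$$T_{\eps,\zeta}u(x)=\eps^{\frac{n-2}2}u(\zeta+\eps x),\qquad\eps>0,\ \zeta\in\Porth.$$
Integrating the Hardy inequality of $\rr^k_+$ in $z$ gives
\begin{equation}\label{hardy}
\int|\nabla u|^2\,dx\geq\frac{k^2}4\int\frac{u^2}{r^2}\,dx\qquad\hbox{for }u\in\DD.
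\end{equation}
Let $\MM$ be the set of nonnegative extremals for $\mu_+$ with $\Vert v\Vert=1$. To $v\in\MM$ we associate $V=r^{\frac{n-2}2}v$ and $h=\partial_tv|_{t=0}$. Then $v>0$ in $\rnp$ and
\begin{equation}\label{eq:v}
-\Delta v=\mu_+r^{-s}v^{p-1}=\mu_+V^{p-2}r^{-2}v.
\end{equation}
Finally, let
$$X=\overline{\rnp}\setminus\Porth,\qquad\varrho(x)=\frac{1+|x|^2}{2r}.$$
The compact sets $\{\varrho\leq R\}$ exhaust $X$. Note that $\varrho=\cosh d$, where $d$ is the distance from $(r,z)$ to $(1,0)$ in the upper half-space model of the hyperbolic space $\mathbb H^{n-k+1}$.

\begin{lem}\label{lem:cpt}
Let $w_j\in\DD$ be nonnegative, with $\Vert w_j\Vert\to1$ and $J(w_j)\to0$. Then a subsequence of suitable rescalings of $w_j$ converges in $\DD$ to an element of $\MM$.
\end{lem}

\begin{proof}
Partition $\rnp$ into the cells
$$Q=\{2^l\leq r<2^{l+1},\ z\in2^l(\iota+[0,1)^{n-k})\},\qquad l\in\mathbb Z,\ \iota\in\mathbb Z^{n-k}.$$
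They are rescalings of one cell $Q_0$, so that
$\Vert w1_Q\Vert^2\leq C\int_Q(|\nabla w|^2+r^{-2}w^2)\,dx$ with $C$ independent of $Q$. Summing and using \eqref{hardy}, we get
$$\Vert w_j\Vert^p\leq C\sup_Q\Vert w_j1_Q\Vert^{p-2}\int|\nabla w_j|^2\,dx.$$
After rescaling, we may thus assume $\Vert w_j1_{Q_0}\Vert\geq c>0$. Since $p<\frac{2n}{n-2}$, a weak limit $v$ is nonzero. Put $\theta=\Vert v\Vert^p$. The Brezis--Lieb lemma \cite{bl} gives $\mu_+\geq\mu_+\theta^{2/p}+\mu_+(1-\theta)^{2/p}$. Hence $\theta=1$, and the convergence is strong.
\end{proof}

By Proposition \ref{prop:app}, $V$ achieves its maximum at a point $x^*\in\rnp$. We call $v\in\MM$ \emph{centered} if we can take $x^*\in\P$ with $|x^*|=1$. Every element of $\MM$ has a centered rescaling.

\begin{prop}\label{prop:sym}
If $v\in\MM$ is centered, then $V$ depends only on $t/r$ and $\varrho$. In particular, $v$ is radial in $y$ and in $z$, and $h=|y|^{-n/2}F(\varrho)$ for some function $F$. If $k\leq n-1$, then
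\begin{equation}\label{strict}
\int_{\rr^{n-1}}z_1^2h^2\,dx'>\int_{\rr^{n-1}}y_1^2h^2\,dx'.
\end{equation}
\end{prop}

\noindent{\it Proof.} We proceed in four steps.

\step{\ref{sec:sym}.1} Polarization. Let $\sigma$ be a reflection preserving $\rnp$, or an inversion centered on $\Porth$. Write $u^\sigma$ for $u\circ\sigma$ in the first case and for the Kelvin transform of $u$ in the second. The map $u\mapsto u^\sigma$ is an isometric involution of $\DD$. Let $N$ be an open set such that $N$ and $\sigma N$ partition $\rn$ up to a null set, and such that $v=v^\sigma$ on $\partial N$. Put
$$f=(v^\sigma-v)^+1_N\in\DD,\qquad v^N=v+f-f^\sigma.$$
Thus $v^N=\max(v,v^\sigma)$ on $N$ and $v^N=\min(v,v^\sigma)$ on $\sigma N$. In $\DD$ we have $\langle v-v^\sigma,f\rangle=-\langle f,f\rangle$ and $\langle f,f^\sigma\rangle=0$. Hence $v^N$ and $v$ have the same Dirichlet integral. If $\sigma$ is a reflection, then
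$$\Vert v^N\Vert^p-\Vert v\Vert^p=\int_N\big((v^N)^p-v^p\big)\big(|\pi(x)|^{-s}-|\pi(\sigma x)|^{-s}\big)\,dx.$$
Since $v$ is an extremal, we obtain
\begin{equation}\label{pol}
|\pi(x)|<|\pi(\sigma x)|\hbox{ on }N\quad\Longrightarrow\quad v\geq v\circ\sigma\hbox{ on }N.
\end{equation}

\step{\ref{sec:sym}.2} We claim that $v$ is radial in $y$. Let $e\in\rr^{k-1}$ be a unit vector and let $c>0$. Apply \eqref{pol} with $N=\{y\cdot e<c\}$ and the reflection in $\partial N$. Letting $c\to0$, and doing the same with $-e$, we see that $v$ is symmetric about $\{y\cdot e=0\}$.

\step{\ref{sec:sym}.3} We claim that $V$ depends only on $t/r$ and $\varrho$. Let $\partial N$ be a hyperplane containing $\P$, or a sphere through $x^*$ centered on $\Porth$. Let $\sigma$ be the associated reflection or inversion. Then $r^{\frac{n-2}2}v^\sigma=V\circ\sigma$. Moreover $\Vert v\Vert^p=\int V^pr^{-n}dx$, and the measure $r^{-n}dx$ is $\sigma$-invariant. It follows that $v^\sigma$ and $v^N$ belong to $\MM$, and so they solve \eqref{eq:v}.

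On the connected set $N\cap\rnp$, the function $f=v^N-v\geq0$ is therefore superharmonic. It is either positive or identically zero, so $v-v^\sigma$ does not change sign there. By \eqref{eq:v}, one of the functions $\pm(v-v^\sigma)$ is nonnegative and superharmonic in $N\cap\rnp$. It vanishes at $x^*\in\partial N$, and so does its gradient, because $\nabla V(x^*)=0$. Hopf's lemma gives $v=v^\sigma$.

These maps $\sigma$ preserve $\pi(x)/r$, and they act on $(r,z)$ as all the hyperbolic reflections that fix $(1,0)$. The group they generate is transitive on each geodesic sphere about $(1,0)$. Together with Step \ref{sec:sym}.2, this proves the claim.

\step{\ref{sec:sym}.4} We claim that \eqref{strict} holds. Let $\sigma$ exchange $y_1$ and $z_1$, and let $N=\{|y_1|<|z_1|\}$. Since $v$ is even in $y_1$ and in $z_1$, we have $v=v\circ\sigma$ on both hyperplanes $\{y_1=\pm z_1\}$. So \eqref{pol} applies, and $v\geq v\circ\sigma$ on $N$. In $N\cap\rnp$ we then have
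$$-\Delta(v-v\circ\sigma)=\mu_+\left(\frac{v^{p-1}}{|\pi(x)|^s}-\frac{(v\circ\sigma)^{p-1}}{|\pi(\sigma x)|^s}\right)>0.$$
By Hopf's lemma, $h>h\circ\sigma>0$ almost everywhere on $N\cap\{t=0\}$. The integrals below converge by \eqref{int}, and
$$\int_{\rr^{n-1}}(z_1^2-y_1^2)h^2\,dx'=\int_{N\cap\{t=0\}}(z_1^2-y_1^2)\big(h^2-(h\circ\sigma)^2\big)\,dx'>0.\eqno\Box$$

\medskip\noindent{\bf Proof that $\kappa$ is achieved and that $\kappa>1$.} For $v\in\MM$ and $k\leq n-1$, set
$$A_v=\int y_1^2h^2\,dx',\qquad\kappa(v)=A_v^{-1}\min_{c\in\rr}\int(z_1-c)^2h^2\,dx'.$$
The number $\kappa(v)$ is invariant under rescalings, and it equals the quotient in \eqref{def:kappa} when $v$ is even in $z_1$. By Proposition \ref{prop:app} and dominated convergence, it is continuous on $\MM$. Lemma \ref{lem:cpt} then shows that it has a minimum, and this minimum exceeds $1$ by \eqref{strict}.\hfill$\Box$

\medskip For $k=n$ we define $A_v$ in the same way and set $\kappa(v)=1$. By symmetry, for centered $v$, $\alpha\in\rr$ and $c\in\rr^{n-k}$ we have
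\begin{equation}\label{moments}
\int\Big(\alpha+c\cdot z+\tfrac12q(x',x')\Big)h^2\,dx'=\alpha\int h^2\,dx'+\frac{A_v}2\big({\rm tr}_y\,q+\kappa(v)\,{\rm tr}_z\,q\big).
\end{equation}

\section{Test functions and Part (A) of Theorem \ref{th:main}}\label{sec:test}
For a function $\psi$ on $\rr^{n-1}$, let $\Phi_\psi(t,x')=(t+\psi(x'),x')$. This map preserves volume and sends $\rnp$ onto $\{t>\psi\}$. If $|\nabla\psi|\leq\eta<1$ and $\psi(0,z)\geq0$, then for $w\in\DD$ and $x\in\rnp$,
\begin{equation}\label{flat}
|\pi(\Phi_\psi(x))|\geq(1-\eta)r,\qquad\Vert\nabla w\Vert_2\leq(1+\eta)\Vert\nabla(w\circ\Phi_\psi^{-1})\Vert_2.
\end{equation}
Let $x_0\in\Gamma$ and $\eta>0$. After multiplying $\varphi$ by a cutoff function, we may assume in \eqref{chart} that, for some $\delta>0$,
\begin{equation}\label{chart2}
\varphi\in C_c^2(\rr^{n-1}),\quad|\nabla\varphi|\leq\eta,\quad\varphi(0,z)\geq0,\quad\Omega\cap B_{2\delta}=\{t>\varphi\}\cap B_{2\delta}.
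\end{equation}
We fix a smooth radially nonincreasing function $\chi$, equal to $1$ on $B_{1/2}$ and supported in $B_1$.

The next lemma is used for both existence and nonexistence. It needs no pointwise bound on $w_j$, because the most singular part of the variation of the weight has a sign.

\begin{lem}\label{lem:var}
Let $0<\tau_j\to0$, and let $\psi_j\in C^1(\rr^{n-1})$ satisfy
\begin{equation}\label{hyp:psi}
|\nabla\psi_j|\leq\min\{\tfrac12,C\tau_j(1+|x'|)\},\qquad0\leq\psi_j(0,z)\leq C\tau_j(1+|z|^2).
\end{equation}
Assume that $\psi_j/\tau_j\to\psi$ in $C^1_{loc}$, where $\psi$ is a polynomial of degree at most $2$. Let $w_j\geq0$ converge in $\DD$ to $v\in\MM$, with
\begin{equation}\label{hyp:w}
\int\big(w_j^2+|x|^2|\nabla w_j|^2\big)\,dx\leq C.
\end{equation}
Then
$$\liminf_{j\to\infty}\frac{J(w_j\circ\Phi_{\psi_j}^{-1})-J(w_j)}{\tau_j}\geq\int_{\rr^{n-1}}\psi h^2\,dx'.$$
If $w_j\leq v$ for all $j$, then the limit exists and equality holds.
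\end{lem}

\begin{proof}
Put $u_j=w_j\circ\Phi_{\psi_j}^{-1}$, and let $\nabla'$ be the gradient in $x'$. By \eqref{hyp:w} and the Hardy--Sobolev inequality, $\Vert\,|x|w_j\Vert\leq C$. Hence
\begin{equation}\label{tight}
\int_{|x|>R}(1+|x|)\big(|\nabla w_j|^2+r^{-s}w_j^p\big)\,dx\leq\frac CR\qquad\hbox{for }R\geq1.
\end{equation}
A change of variables gives
$$\int|\nabla u_j|^2-\int|\nabla w_j|^2=-2\int\partial_tw_j\,\nabla\psi_j\cdot\nabla'w_j+\int|\nabla\psi_j|^2(\partial_tw_j)^2.$$
The last term is $O(\tau_j^2)$. By \eqref{tight} and strong convergence, the right-hand side divided by $\tau_j$ tends to $-2\int\partial_tv\,\nabla\psi\cdot\nabla'v\,dx$.

Next, $\Vert u_j\Vert^p=\int W_jw_j^p\,dx$, where $W_j=|(t+\psi_j(y,z),y)|^{-s}\leq2^sr^{-s}$. In particular $\Vert u_j\Vert\to1$. Put $W_j^0=|(t+\psi_j(0,z),y)|^{-s}$. By \eqref{hyp:psi},
$$|\psi_j(y,z)-\psi_j(0,z)|\leq\min\{\tfrac12,C\tau_j(1+|x|)\}\,|y|.$$
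The mean value theorem then yields
$$|W_j^0-W_j|\leq C\tau_j(1+|x|)r^{-s},\qquad0\leq r^{-s}-W_j^0\leq C\tau_j(1+|x|^2)r^{-s-1}.$$
Divided by $\tau_j$, the differences $W_j^0-W_j$ and $r^{-s}-W_j^0$ converge pointwise, and their limits add up to $s\psi tr^{-s-2}$. We use \eqref{tight} and strong convergence for the first, and Fatou's lemma for the second. This gives
$$\liminf_{j\to\infty}\frac{\Vert w_j\Vert^p-\Vert u_j\Vert^p}{\tau_j}\geq s\int\frac{\psi\,t\,v^p}{r^{s+2}}\,dx.$$
If $w_j\leq v$, then by \eqref{int} dominated convergence replaces Fatou's lemma, and we get a limit with equality. Finally,
$$\Vert w_j\Vert^2-\Vert u_j\Vert^2=\big(\tfrac2p+o(1)\big)\big(\Vert w_j\Vert^p-\Vert u_j\Vert^p\big),$$
and the lemma follows from the Pohozaev identity \eqref{poho}.
\end{proof}

\begin{prop}\label{prop:test}
Let $\Omega$ be admissible and let $x_0\in\Gamma$. There are $A>0$ and functions $u_\eps\in\DD(\Omega)$, supported in an arbitrarily small fixed neighborhood of $x_0$, such that as $\eps\to0$,
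$$\Vert u_\eps\Vert\to1,\qquad\int u_\eps^2\,dx=O(\eps^2),\qquad J(u_\eps)=A\,\HH(x_0)\,\eps+o(\eps).$$
In particular, $\mu(\Omega\cap B_\delta(x_0))\leq\mu_+$ for all $\delta>0$.
\end{prop}

\begin{proof}
Take a centered $v\in\MM$ with $\kappa(v)=\kappa$, and a chart \eqref{chart2} with $\eta=\frac12$. Put $w_\eps=\chi(\eps x/\delta)v$ and $\psi_\eps(x')=\varphi(\eps x')/\eps$. By \eqref{int}, the functions $w_\eps$ converge to $v$, satisfy \eqref{hyp:w}, and have $J(w_\eps)=O(\eps^2)$. Lemma \ref{lem:var} applies with $\tau=\eps$ and $\psi=\frac12II_{x_0}(x',x')$. By \eqref{moments}, the functions $u_\eps=T_{1/\eps,0}(w_\eps\circ\Phi_{\psi_\eps}^{-1})$ have the required properties, with $A=A_v/2$.
\end{proof}

We also need the usual concentration alternative, for a decreasing sequence of domains.

\begin{lem}\label{lem:alt}
Let $\Omega$ be admissible, and let $\Omega\supset\Omega_1\supset\Omega_2\supset\cdots$ be open sets with $\mu^*:=\lim\mu(\Omega_j)\leq\mu_+$. Let $u_j\in\DD(\Omega_j)$ satisfy $\Vert u_j\Vert=1$ and $\int|\nabla u_j|^2dx\to\mu^*$. Then, up to a subsequence, either $u_j$ converges in $\DD(\Omega)$, or $\mu^*=\mu_+$ and $u_j$ \emph{concentrates} at a point $x_0\in\Gamma$. The latter means that $u_j\to0$ in $H^1(\rn\setminus \overline{B_\delta(x_0)})$ for every $\delta>0$.
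\end{lem}

\begin{proof}
We first show that
\begin{equation}\label{weak}
f_j\rightharpoonup0\hbox{ in }\DD(\Omega)\quad\Longrightarrow\quad\liminf J(f_j)\geq0.
\end{equation}
Fix $\eta>0$. Take a finite smooth partition $\sum\chi_i^2=1$ on $\overline\Omega$, with each $\chi_i$ supported either in a chart \eqref{chart2} or away from $\Porth$. In the first case, \eqref{flat} gives
$$\int|\nabla(\chi_if_j)|^2dx\geq(1-C\eta)\mu_+\Vert\chi_if_j\Vert^2.$$
In the second case $\Vert\chi_if_j\Vert\to0$. Since $\Vert f_j\Vert^2\leq\sum\Vert\chi_if_j\Vert^2$ and $\sum\int|\nabla(\chi_if_j)|^2=\int|\nabla f_j|^2+o(1)$, we obtain \eqref{weak} by letting $\eta\to0$.

Now let $u_j\rightharpoonup u$ and $\theta=\Vert u\Vert^p$. Since $u\in\DD(\Omega_j)$ for every $j$, we have $\int|\nabla u|^2\geq\mu^*\theta^{2/p}$. The Brezis--Lieb lemma and \eqref{weak} give
$$\mu^*\geq\mu^*\theta^{2/p}+\mu_+(1-\theta)^{2/p}.$$
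So either $\theta=1$ and the convergence is strong, or $\theta=0$ and $\mu^*=\mu_+$.

In the second case, $r^{-s}|u_j|^pdx$ converges along a subsequence to a probability measure $\nu$ on $\Gamma$. For smooth $\chi_1,\chi_2$ with $\chi_1^2+\chi_2^2=1$, we apply \eqref{weak} to $\chi_iu_j$ and get
$$\Vert\chi_1^2\Vert_{L^{p/2}(\nu)}+\Vert\chi_2^2\Vert_{L^{p/2}(\nu)}\leq1.$$
This is equality in Minkowski's inequality, so $\chi_1^2$ is constant $\nu$-almost everywhere. Hence $\nu$ is a Dirac mass at some $x_0\in\Gamma$. If $\chi_1=1$ near $x_0$, then $\liminf\int|\nabla(\chi_1u_j)|^2\geq\mu_+$, which forces $\int|\nabla(\chi_2u_j)|^2\to0$.
\end{proof}

\noindent{\bf Proof of Part (A) and of Corollary \ref{coro:eq}.} If $\HH(x_0)<0$, then $\mu(\Omega)<\mu_+$ by Proposition \ref{prop:test}. Lemma \ref{lem:alt} with $\Omega_j=\Omega$ gives (A).

For the corollary, add $\int au^2dx$ to the numerator in \eqref{def:mu}. The new infimum is positive by coercivity. It is less than $\mu_+$, because $\int au_\eps^2dx=O(\eps^2)$. The added term is weakly continuous, so the proof of Lemma \ref{lem:alt} produces a nonnegative minimizer. It is positive by the strong maximum principle, and a multiple of it solves the equation.\hfill$\Box$

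\section{Blow-up analysis}\label{sec:blow}
\begin{prop}\label{prop:blow}
Let $\Omega$ be admissible, and let $\Omega_j\subset\Omega$ be open sets with $\mu_j:=\mu(\Omega_j)\leq\mu_+$. Let $u_j\geq0$ be extremals for $\mu_j$ with $\Vert u_j\Vert=1$. If $u_j$ concentrates at $x_0\in\Gamma$, then $\HH(x_0)\leq0$.
\end{prop}

\noindent{\it Proof.} Fix $\eta\in(0,\frac14)$ so small that the first Dirichlet eigenvalue of the cap $\{t>-\eta\}\cap S^{n-1}$ is at least $\frac32$. This is possible because the eigenvalue of the hemisphere is $n-1\geq2$. Take a chart \eqref{chart2} at $x_0=0$. We pass to subsequences freely.

\step{\ref{sec:blow}.1} We claim that there are $\eps_j\to0$, points $\zeta_j\to0$ in $\Porth$, and a centered $v\in\MM$ such that
\begin{equation}\label{bubble}
U_j:=T_{\eps_j,\zeta_j}u_j\to v\hbox{ in }\DD(\rn),\qquad\varphi(\zeta_j)=o(\eps_j).
\end{equation}

Choose $\delta_j\to0$ so slowly that $\tilde u_j=\chi(\cdot/\delta_j)u_j$ satisfies $\tilde u_j-u_j\to0$ in $\DD(\rn)$. On $B_{\delta_j}$ we have $\nabla\varphi=o(1)$. By \eqref{flat} and $\mu_j\leq\mu_+$, the functions $\tilde u_j\circ\Phi_\varphi\in\DD$ have norm $\Vert\cdot\Vert$ at least $1-o(1)$ and Dirichlet integral at most $\mu_++o(1)$. Lemma \ref{lem:cpt} provides $\eps_j$, $\zeta_j$ and a centered $v\in\MM$ such that
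$$\tilde w_j:=T_{\eps_j,\zeta_j}(\tilde u_j\circ\Phi_\varphi)\to v\quad\hbox{in }\DD.$$
The supports of $\tilde u_j$ shrink to $0$ and $v>0$ on $\rnp$, so $\eps_j\to0$ and $\zeta_j\to0$.

Put $\varphi_j(x')=\eps_j^{-1}\varphi(\zeta_j+\eps_jx')$. Then $\tilde w_j=(T_{\eps_j,\zeta_j}\tilde u_j)\circ\Phi_{\varphi_j}$, and $\nabla\varphi_j\to0$ locally uniformly. Let $a=\lim\varphi_j(0)\in[0,\infty]$. By \eqref{flat} and dominated convergence,
$$1=\lim\Vert\tilde u_j\Vert^p=\lim\int\frac{\tilde w_j^p\,dx}{|\pi(\Phi_{\varphi_j}(x))|^s}=\int\frac{v^p\,dx}{|(t+a,y)|^s}.$$
Since $\Vert v\Vert=1$, this forces $a=0$. The maps $\Phi_{\varphi_j}$ are thus uniformly bi-Lipschitz and tend to the identity in $C^1_{loc}$. This proves \eqref{bubble}.

\step{\ref{sec:blow}.2} We claim that the functions $\hat U_j=\chi(\eps_jx/\delta)U_j$ satisfy
\begin{equation}\label{weighted}
\hat U_j\to v\hbox{ in }\DD(\rn),\qquad\int\big(\hat U_j^2+|x|^2|\nabla\hat U_j|^2\big)dx\leq C,\qquad J(\hat U_j)\leq C\eps_j^2.
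\end{equation}

Let $L_j=\delta/\eps_j$ and $\omega_j=\min\{|x|,L_j\}$. Since $\varphi(y,z)\geq-\eta|y|$, the function $U_j$ vanishes on $B_{L_j}\cap\{t\leq-\eta|x|\}$. The Poincar\'e inequality on each sphere $\{|x|=L\}$, $L<L_j$, gives
\begin{equation}\label{poinc}
\int U_j^2|\nabla\omega_j|^2\,dx=\int_{B_{L_j}}U_j^2\,dx\leq\frac23\int|\nabla(\omega_jU_j)|^2\,dx.
\end{equation}
On the rescaled set $\Omega_j$ we have $-\Delta U_j=\mu_jr^{-s}U_j^{p-1}$. We test this equation with $\omega_j^2U_j$. By H\"older's inequality, for every $R>0$,
\begin{align*}
\int|\nabla(\omega_jU_j)|^2\,dx&=\int U_j^2|\nabla\omega_j|^2\,dx+\mu_j\int r^{-s}\omega_j^2U_j^p\,dx\\
&\leq\frac23\int|\nabla(\omega_jU_j)|^2\,dx+\mu_+R^2+\mu_+\Vert U_j1_{\{|x|>R\}}\Vert^{p-2}\Vert\omega_jU_j\Vert^2.
\end{align*}
By \eqref{bubble}, we can fix $R$ so large that the last term is at most $\frac16\int|\nabla(\omega_jU_j)|^2dx$ for all $j$. Therefore $\omega_jU_j$ is bounded in $\DD(\rn)$. With \eqref{poinc}, we get
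$$\int_{B_{L_j}}\big(U_j^2+|x|^2|\nabla U_j|^2\big)\,dx+\Vert\omega_jU_j\Vert\leq C.$$
It follows that $\int|\nabla\hat U_j|^2\leq\mu_j+C\eps_j^2$ and $\Vert\hat U_j\Vert^p\geq1-C\eps_j^p$. Since $\mu_j\leq\mu_+$ and $p>2$, the claim follows.

\step{\ref{sec:blow}.3} The slope $\nabla_y\varphi(\zeta_j)$ may be much larger than $\eps_j$. We remove it by a rotation of $\P$.

Consider the hypersurface of $\P$ formed by the points $\xi$ such that $\xi+\zeta_j$ lies on the graph of $\varphi$. Let $\xi_j$ be a point of it nearest to the origin, and let $\nu_j\in\P$ be the upward unit normal there. Then $|\xi_j|\leq\varphi(\zeta_j)$, the vector $\xi_j$ is parallel to $\nu_j$, and $\nu_j\to e_1=(1,0,0)$. Choose rotations $R_j\to{\rm Id}$ that fix $\Porth$ pointwise and satisfy $R_je_1=\nu_j$.

For large $j$ we have $R_j^{-1}\{t>\varphi\}=\{t>\varphi^j\}$, where
$$|\nabla\varphi^j|\leq\tfrac12,\qquad|D^2\varphi^j|\leq C,\qquad\varphi^j\to\varphi\hbox{ in }C^2_{loc}.$$
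This set misses $\Porth$, so $\varphi^j(0,z)\geq0$. By construction, $\nabla_y\varphi^j(\zeta_j)=0$ and $\varphi^j(\zeta_j)=|\xi_j|=o(\eps_j)$. Define
$$\psi_j(x')=\eps_j^{-1}\varphi^j(\zeta_j+\eps_jx'),\qquad a_j=\psi_j(0),\qquad\tau_j=\eps_j+a_j\to0.$$
Then $|D^2\psi_j|\leq C\eps_j$, and $\eps_j^{-1}D^2\psi_j\to II_{x_0}$ locally uniformly. Taylor's formula and the inequality $\psi_j(0,z)\geq0$ for $|z|=1$ give $|\nabla_z\psi_j(0)|\leq a_j+C\eps_j$. Hence \eqref{hyp:psi} holds, and for some $\alpha\in[0,1]$ and $c\in\rr^{n-k}$,
$$\frac{\psi_j}{\tau_j}\to\psi=\alpha+c\cdot z+\frac{1-\alpha}2II_{x_0}(x',x')\quad\hbox{in }C^1_{loc}.$$

\step{\ref{sec:blow}.4} Put $w_j=\hat U_j\circ R_j\circ\Phi_{\psi_j}\in\DD$. The maps $R_j\circ\Phi_{\psi_j}$ are uniformly bi-Lipschitz and tend to the identity in $C^1_{loc}$. So \eqref{weighted} shows that $w_j\to v$ and that \eqref{hyp:w} holds. Moreover,
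$$J(w_j)\geq0,\qquad J(w_j\circ\Phi_{\psi_j}^{-1})=J(\hat U_j)\leq C\eps_j^2=o(\tau_j).$$
Lemma \ref{lem:var} and \eqref{moments} give
$$\alpha\int h^2\,dx'+\frac{1-\alpha}2A_v\big(H_\P+\kappa(v)H_{\Porth}\big)\leq0.$$
Thus $\alpha<1$ and $H_\P+\kappa(v)H_{\Porth}\leq0$. Since $\kappa\leq\kappa(v)$ and $H_{\Porth}\geq0$, we conclude that $\HH(x_0)\leq0$.\hfill$\Box$

\section{Parts (B) and (C) of Theorem \ref{th:main}}\label{sec:BC}
\noindent{\bf Proof of Part (B).} Let $\HH(x_0)>0$. Suppose that $\mu(\Omega\cap B_{\delta_j}(x_0))$ is achieved for a sequence $\delta_j\downarrow0$. These constants are at most $\mu_+$ by Proposition \ref{prop:test}, and the normalized nonnegative extremals concentrate at $x_0$. This contradicts Proposition \ref{prop:blow}. So for small $\delta$ the infimum is not achieved. By Lemma \ref{lem:alt}, it cannot be less than $\mu_+$.

Extremals for $\mu(\Omega)$ have constant sign, by the strong maximum principle. The compactness statement therefore follows from Lemma \ref{lem:alt} and Proposition \ref{prop:blow} with $\Omega_j=\Omega$.\hfill$\Box$

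\medskip\noindent{\bf Proof of Part (C).} We proceed in three steps.

\step{\ref{sec:BC}.1} Let $\varphi_0$ be smooth, with $\varphi_0(0)=0$, $\nabla\varphi_0(0)=0$, $\varphi_0(0,z)>0$ for $z\neq0$, and $\HH(D^2\varphi_0(0))>0$. We claim that there is a smooth admissible domain without extremals that has $\Gamma=\{0\}$ and coincides with $\{t>\varphi_0\}$ near $0$.

Let $O\subset\rnp$ be a smooth bounded convex domain that coincides with $\rnp$ near $0$. For $0<\lambda\leq1$, the domain $\Phi_{\varphi_0}(\lambda O)$ is admissible, with $\Gamma=\{0\}$. For small $\lambda$ it lies in the set $\Phi_{\varphi_0}(O)\cap B_\delta$ given by (B). Its best constant is at most $\mu_+$ by Proposition \ref{prop:test}. An extremal for it would thus be an extremal for $\Phi_{\varphi_0}(O)\cap B_\delta$, and there is none. This proves the claim.

Taking $\varphi_0=\frac12q(x',x')+|x'|^4$ proves (C) when $\HH(q)>0$.

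\step{\ref{sec:BC}.2} Assume now that $\HH(q)=0$. Let $\Omega^0$ be given by Step \ref{sec:BC}.1 for $\varphi_0=\frac12q(x',x')+|x'|^2$. In a small fixed cylinder around $0$, we shall lower the graph of $\varphi_0$ successively to the graphs of
\begin{equation}\label{rec}
\varphi_{i+1}(x')=\varphi_i(x')-2^{-i-1}\chi(x'/\rho_i)|x'|^2.
\end{equation}
This produces domains $\Omega^0\subset\Omega^1\subset\cdots$. We have $\varphi_i\geq\frac12q(x',x')+2^{-i}|x'|^2$, with equality near $0$. So each $\Omega^i$ is smooth and admissible, with $\Gamma=\{0\}$ and $\HH(0)>0$. We claim that $\rho_i\downarrow0$ can be chosen so that no $\Omega^i$ has an extremal.

Suppose that $\Omega^i$ has none, and let $\Omega(\rho)$ be the domain defined by \eqref{rec} with $\rho_i=\rho$. These domains decrease as $\rho\downarrow0$, and they agree with $\Omega^i$ outside a neighborhood of $0$ that shrinks to $\{0\}$. Assume that $\Omega(\rho)$ has an extremal for each $\rho$ in a sequence decreasing to $0$. We apply Lemma \ref{lem:alt} and Proposition \ref{prop:blow} inside the first domain of this sequence, for which $\HH(0)>0$. A subsequence of the normalized nonnegative extremals then converges strongly. The limit $u$ vanishes outside $\Omega^i$, so $u\in\DD(\Omega^i)$. Also $\Vert u\Vert=1$ and $\int|\nabla u|^2dx\leq\mu(\Omega^i)$. Thus $u$ is an extremal for $\Omega^i$, a contradiction. Every sufficiently small $\rho_i$ is therefore suitable.

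\step{\ref{sec:BC}.3} By Proposition \ref{prop:test} and Lemma \ref{lem:alt}, $\mu(\Omega^i)=\mu_+$ for all $i$. The functions $\chi(x'/\rho)|x'|^2$ are bounded in $C^2$, uniformly for $\rho\leq1$. Hence $\varphi_i$ decreases to a limit $\varphi_\infty$, with convergence in $C^2$, and $D^2\varphi_\infty(0)=q$. On $\{|x'|\geq\rho_i\}$ we have $\varphi_\infty=\varphi_i$. So $\varphi_\infty$ is smooth away from $0$, and $\varphi_\infty(0,z)>0$ for $z\neq0$.

It follows that $\Omega^\infty=\bigcup_i\Omega^i$ is admissible, with $\Gamma=\{0\}$ and $II_0=q$. Every compact subset of $\Omega^\infty$ lies in some $\Omega^i$, so $\mu(\Omega^\infty)=\mu_+$. Remove a small closed ball from $\Omega^\infty$, and call the result $\Omega$. Then $\mu(\Omega)=\mu_+$ by Proposition \ref{prop:test}. A nonnegative extremal for $\Omega$ would be an extremal for $\Omega^\infty$ that vanishes on a ball, against the strong maximum principle. This completes the proof of Theorem \ref{th:main}.\hfill$\Box$

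\section{The limits in Proposition \ref{prop:kappa}}\label{sec:lim}
Here $k\leq n-1$. For each $s$, let $v$ be a centered element of $\MM$ with $\kappa(v)=\kappa$. Put $M=V(x^*)=\max V$ and $\Lambda=\mu_+M^{p-2}$. A fixed test function shows that $\mu_+$ is bounded above for $s\in(0,2)$. Testing \eqref{eq:v} with $v$ and using \eqref{hardy}, we get
\begin{equation}\label{Lambda}
\Lambda\geq k^2/4.
\end{equation}
It is enough to argue along subsequences. The barriers $b_\gamma$ are defined in \eqref{barrier}.

\step{\ref{sec:lim}.1} We claim that $\kappa\to\infty$ as $s\to2$.

By \eqref{local}, $M$ and $\Lambda$ are bounded. The function $\tilde v=v/M$ satisfies $V/M\leq1$ and $-\Delta\tilde v=\Lambda(V/M)^{p-2}r^{-2}\tilde v$. It therefore converges in $C^1_{loc}(X)$ to a nonzero superharmonic function $v_\infty\geq0$. This limit is positive in $\rnp$. Since $p\to2$, it solves $-\Delta v_\infty=\Lambda_\infty r^{-2}v_\infty$, where $\Lambda_\infty\geq k^2/4$.

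Take $\gamma=\frac{k-1}2$ and $\frac{k^2-1}4<\lambda<\frac{k^2}4$. By \eqref{barrier}, $-\Delta b_\gamma\leq\lambda r^{-2}b_\gamma$ outside a compact subset of $X$. On that compact set, Hopf's lemma gives $v_\infty\geq cb_\gamma$ for some $c>0$. Since $b_\gamma/r\in L^2$, Lemma \ref{lem:comp} applied to $(cb_\gamma-v_\infty)^+$ shows that $v_\infty\geq cb_\gamma$ everywhere. Thus, near $x'=0$, we have $\partial_tv_\infty(0,x')\geq c'|y|^{-\frac{k-1}2}$, which is not square integrable. Writing $\tilde h=h/M$, we deduce from Fatou's lemma that
$$I:=\int(1+|x'|^2)\tilde h^2\,dx'\to\infty,$$
while the part of this integral over each set $\{\varrho\leq R\}$ stays bounded.

By Proposition \ref{prop:sym}, $\tilde h=|y|^{-n/2}\tilde F(\varrho)$. Let $dm=r^{k-n-1}dr\,dz$ be the hyperbolic volume. Then
$$\int|y|^2\tilde h^2\,dx'=|S^{k-2}|\int r\tilde F^2\,dm,\qquad I=|S^{k-2}|\int2\varrho\tilde F^2\,dm.$$
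On the geodesic sphere $\{\varrho=\cosh d\}$ we have $1/r=\cosh d-\sinh d\cos\vartheta$, where $\vartheta$ is the polar angle at $(1,0)$. Also $r/\varrho\leq2$. As $n-k\geq1$, the mean of $r/\varrho$ over this sphere tends to $0$ when $d\to\infty$. Hence $\int|y|^2\tilde h^2dx'=o(I)$.

Finally, $v$ is invariant under the Kelvin transform in the unit sphere, so $\int|x'|^2\tilde h^2dx'=\int\tilde h^2dx'=I/2$. Therefore $\int|z|^2\tilde h^2dx'=(\frac12-o(1))I$, and $\kappa\to\infty$.

\step{\ref{sec:lim}.2} We claim that, as $s\to0$, the measure $r^{-s}v^pdx$ converges to the Dirac mass at $e_1$.

Let $S$ be the Sobolev constant and $p_0=\frac{2n}{n-2}$. Testing with functions in $C_c^\infty(\rnp)$ shows that $\mu_0:=\lim\mu_+\leq S$. Suppose that $v_0\neq0$ is a nonnegative finite energy solution of $-\Delta v_0=\mu_0v_0^{p_0-1}$, either in $\rn$ or in a half-space with zero boundary values. Then
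\begin{equation}\label{sob}
S\Vert v_0\Vert_{p_0}^2\leq\int|\nabla v_0|^2\,dx\leq S\Vert v_0\Vert_{p_0}^{p_0},\qquad\hbox{so that }\Vert v_0\Vert_{p_0}\geq1.
\end{equation}
If $M$ were bounded, then by \eqref{Lambda}, $v$ would converge in $C^1_{loc}(X)$ to such a solution on $\rnp$, with $\Vert v_0\Vert_{p_0}\leq1$. By \eqref{sob}, $v_0$ would be a Sobolev extremal vanishing on a half-space, which is impossible. So $M\to\infty$.

Put $\ell=M^{-\frac{p-2}2}$ and $v^*(x)=v(x^*+\ell x)/M$. Then $v^*(0)=1$, and $v^*\leq1+o(1)$ on bounded sets. By elliptic estimates, $v^*$ converges locally to a nonzero solution $v_0$ as above. The rescaling multiplies both the Dirichlet integral and the weighted $L^p$ integral by $M^{-s}\leq1$. Hence $v_0$ has finite energy, and for each $\delta>0$,
$$\liminf_{s\to0}\int_{B_\delta(x^*)}r^{-s}v^p\,dx\geq\Vert v_0\Vert_{p_0}^{p_0}\geq1.$$
All the mass thus concentrates at $\lim x^*$, a unit vector of $\P$ with $t\geq0$. Since $v$ is even in $y$, this vector is $e_1$.

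\step{\ref{sec:lim}.3} We claim that $\kappa\to1$ as $s\to0$.

By Step \ref{sec:lim}.2 and the small mass form of \eqref{local}, $V\to0$ uniformly outside each neighborhood of $e_1$. There, $\tilde v=v/v(2e_1)$ solves a linear equation with potential $o(1)r^{-2}$. Harnack's inequality bounds $\tilde v$ on compact subsets of $\rnp\setminus\{e_1\}$, and in particular on $\partial B_{1/2}(e_1)$. Lemma \ref{lem:comp} then gives
$$\tilde v\leq Cb_{1/4}\quad\hbox{outside }B_{1/2}(e_1),$$
with $C$ independent of $s$.

So $\tilde v$ converges in $C^1_{loc}(X\setminus\{e_1\})$ to a positive harmonic function on $\rnp\setminus\{e_1\}$ that tends to zero on $\partial\rnp$ and at infinity. By B\^ocher's theorem and the maximum principle, the limit is a multiple of the Green function of $\rnp$ with pole $e_1$. Consequently $\partial_t\tilde v(0,x')\to c(1+|x'|^2)^{-n/2}$ with $c>0$. This function is radial in $x'$. The bound $\tilde v\leq Cb_{1/4}$ allows us to pass to the limit in both integrals in \eqref{def:kappa}, and we get $\kappa\to1$. Proposition \ref{prop:kappa} is proved.\hfill$\Box$

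\section{Appendix: Pointwise estimates and a Pohozaev identity}
Let $\chi_R=\chi(\varrho/R)$, where $\chi$ is viewed as a function of one variable. This function has compact support in $X$. Since $|\nabla\log\varrho|\leq3/r$, we have $|\nabla\chi_R|\leq Cr^{-1}1_{\{\varrho\geq R/2\}}$.

\begin{lem}\label{lem:comp}
Let $f\geq0$ be locally Lipschitz on $X$, with $f=0$ on $\{t=0\}$ and $f/r\in L^2(\rnp)$. If $-\Delta f\leq\lambda r^{-2}f$ on $\{f>0\}$ for some $\lambda<k^2/4$, then $f\equiv0$.
\end{lem}

\begin{proof}
Test the inequality with $\chi_R^2(f-\eta)^+$ and let $\eta\to0$. With \eqref{hardy}, we obtain
$$\Big(\frac{k^2}4-\lambda\Big)\int\chi_R^2\frac{f^2}{r^2}\,dx\leq\int f^2|\nabla\chi_R|^2\,dx.$$
The right-hand side tends to $0$ as $R\to\infty$.
\end{proof}

For $0<\gamma<k/2$ and $\beta=\frac n2-\gamma$, a direct computation gives
\begin{equation}\label{barrier}
b_\gamma:=\frac{t}{r^\gamma(1+|x|^2)^\beta},\qquad-\Delta b_\gamma=\frac1{r^2}\left(\gamma(k-\gamma)+\frac{\beta(\beta+1)}{\varrho^2}\right)b_\gamma.
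\end{equation}

\begin{prop}\label{prop:app}
Let $v\in\MM$. Then $v\in C^2(X)$, $V\to0$ as $\varrho\to\infty$, and
\begin{equation}\label{decay}
\frac vt+|\nabla v|\leq Cr^{-1/4}(1+|x|)^{\frac12-n}.
\end{equation}
If $v_j\in\MM$ converges to $v$ in $\DD$, then $v_j\to v$ in $C^1_{loc}(X)$, and \eqref{decay} holds for $v_j$ with a uniform constant. Moreover,
\begin{equation}\label{int}
\int_{\rnp}(1+|x|^2)\Big(1+\frac1r\Big)\Big(|\nabla v|^2+\frac{v^2}{t^2}+\frac{v^p}{r^s}\Big)dx+\int_{\rr^{n-1}}(1+|x'|^2)h^2\,dx'<\infty,
\end{equation}
and for every polynomial $\psi(x')$ of degree at most $2$,
\begin{equation}\label{poho}
\int_{\rr^{n-1}}\psi h^2\,dx'=-2\int_{\rnp}\partial_tv\,\nabla\psi\cdot\nabla'v\,dx+\frac{2s}p\,\mu_+\int_{\rnp}\frac{\psi\,t\,v^p}{r^{s+2}}\,dx.
\end{equation}
\end{prop}

\begin{proof}
Extend $v$ as an odd function of $t$. For $x\in X$, rescale the ball $B=B_{r(x)/2}(x)$ to unit size. The potential $\mu_+r^{-s}|v|^{p-2}$ is then bounded in $L^{p/(p-2)}$, and $\frac p{p-2}=\frac{n-s}{2-s}>\frac n2$. The local boundedness estimate for linear equations gives
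\begin{equation}\label{local}
V(x)\leq C\Vert v1_B\Vert,
\end{equation}
where $C$ is uniform for $s\in[1,2)$. The estimate is also uniform as $s\to0$, on this ball or on one smaller by a fixed factor, provided $\Vert v1_B\Vert$ is small enough. Indeed, the potential is then small in $L^{n/2}$. One step of Moser's iteration puts $v$ in a fixed space $L^{p_1}_{loc}$ with $p_1>\frac{2n}{n-2}$, and the previous argument applies.

By \eqref{local}, $V$ is bounded and tends to $0$ as $\varrho\to\infty$. Elliptic estimates give $v\in C^2(X)$ and $|\nabla v(x)|\leq Cr^{-1}\sup_B|v|$. Put $\lambda=\frac14(k-\frac14)$. Outside a compact subset of $X$ we have $\mu_+V^{p-2}\leq\lambda$. On that compact set, $v\leq Cb_{1/4}$. Lemma \ref{lem:comp}, applied to $(v-Cb_{1/4})^+$, gives $v\leq Cb_{1/4}$ everywhere, and \eqref{decay} follows. Along a sequence that converges in $\DD$, the compact set and all the constants can be chosen uniformly, by \eqref{local}.

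Since $r^{-s}v^p\leq Cv^2/t^2$, the bound \eqref{int} follows from \eqref{decay}. Here we use $k\geq2$ near $\Porth$ and $n\geq3$ at infinity.

Finally, multiply \eqref{eq:v} by $\chi_R\psi\,\partial_tv$ and integrate by parts. The terms containing $\nabla\chi_R$ tend to $0$ by \eqref{int}. In the limit we obtain
$$\int_{\rnp}\partial_tv\,\nabla\psi\cdot\nabla'v\,dx+\frac12\int_{\rr^{n-1}}\psi h^2\,dx'=\frac sp\,\mu_+\int_{\rnp}\frac{\psi\,t\,v^p}{r^{s+2}}\,dx,$$
which is \eqref{poho}.
\end{proof}

\end{document}
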